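\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newcommand{\p}{\mathcal P}
\newcommand{\Mod}{\mathrm{mod}}
\newcommand{\supp}{\mathrm{Supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Alternating groups as products of cycle classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k,l\geq 2$ with $k(l-1)$ even, write $n(k,l)$ for the greatest degree $n$ in which the products of $k$ cycles of length $l$ exhaust $A_n$. H. Kishnani, R. Kundu and S. C. Mishra computed $n(k,l)$ for $3\nmid l$, and thereby disproved a conjecture of M. Herzog, G. Kaplan and A. Lev. In this article, we give a short proof of their theorem from first principles. Both bounds come from one statistic, the number of moved symbols plus the number of non-trivial cycles. The cases $k=2,3,4$, on which the original proof relies, need no separate treatment. The same argument recovers the known value of $n(k,l)$ when $3\mid l$ and $l>3$.
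\end{abstract}

\maketitle

\section{Introduction}

A basic question about a conjugacy class $C$ of a finite group is how quickly its powers $C^k=\{x_1\cdots x_k\mid x_i\in C\}$ grow. In a non-abelian finite simple group, some power of each non-trivial class is the whole group, and the search for the least such power leads to the covering numbers studied in \cite{ash}. Exact answers are rare, but they are available for the class $C_l$ of $l$-cycles in $S_n$. Let $k,l\geq 2$ and suppose that $k$ is even or $l$ is odd, so that $C_l^k\subseteq A_n$. The largest $n$ for which equality holds is denoted by $n(k,l)$.

\medskip

The value of $n(2,l)$ goes back to Bertram \cite{be}, and those of $n(3,l)$ and $n(4,l)$ to Bertram and Herzog \cite{bh}. Herzog, Kaplan and Lev took up arbitrary $k$ and proposed the following.

\begin{conjecture}[Conjecture 1.1, \cite{hgl}]\label{conj}
If $k\geq 2$, $l\geq 3$ and $k(l-1)$ is even, then $n(k,l)$ is either $\lfloor \frac{2kl}{3}\rfloor$ or $\lfloor \frac{2kl}{3}\rfloor+1$.
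\end{conjecture}

\noindent They confirmed it for odd multiples $l\geq 9$ of $3$. Kishnani, Kundu and Mishra completed the computation of $n(k,l)$ for $3\mid l$ in \cite{kkm}. In \cite{kkm2} they obtained the theorem below, which shows that Conjecture~\ref{conj} fails for large $k$ whenever $3\nmid l$.

\begin{theoremA}[Theorem A, \cite{kkm2}]
Let $k\geq 2$ and $l>3$, where $3\nmid l$ and $k(l-1)$ is even. Then
\[
n(k,l)=
\begin{cases}
\frac{2k(l-1)}{3}+2 & \text{if $l\equiv 1\;(\Mod\;3)$},\\[2pt]
\frac{k(2l-1)}{3}+1 & \text{if $l\equiv 2\;(\Mod\;3)$ and $k\not\equiv 1\;(\Mod\;4)$},\\[2pt]
\frac{k(2l-1)}{3} & \text{if $l\equiv 2\;(\Mod\;3)$ and $k\equiv 1\;(\Mod\;4)$}.
\end{cases}
\]
\end{theoremA}

\noindent The purpose of this article is to give a short proof of Theorem A. Section~\ref{general} contains the two tools we need, with their proofs. Section~\ref{one} treats $l\equiv 1\;(\Mod\;3)$, and Section~\ref{two} treats $l\equiv 2\;(\Mod\;3)$ for both parities of $k$ together. Section~\ref{zero}, which is not needed for Theorem A, applies the same tools to $3\mid l$. None of our proofs depends on a result from the literature.

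\begin{remark}
The only earlier proof of Theorem A known to us is the one in \cite{kkm2}. It takes as input the theorems for $k=2,3,4$, the description of all products of two cycles in \cite{hkl}, and an inequality of Ree \cite{re}. Its lower bound uses three decomposition lemmas. Its upper bound uses two notions of indecomposability and four inductions, which run over fourteen families of permutations in all.

We keep the extremal permutations of \cite{kkm2}, the idea of using Ree's inequality, and one of the reductions made there, namely the removal of a block of $2$-cycles at the cost of four factors. The simplification comes from three changes. First, we build factorizations one $l$-cycle at a time, which makes the results for $k=3,4$ unnecessary. Second, a count of $2$-cycles shows that the one reduction just mentioned is always available when a reduction is needed. Third, we apply Ree's inequality to each orbit separately and round down before adding. This removes all induction from the upper bound.
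\end{remark}

\subsection{Notations}
Permutations are composed from right to left, and a cycle of length $1$ is the identity. For $\sigma\in S_n$, let $\supp(\sigma)$ be the set of symbols that $\sigma$ moves, and put $m_\sigma=|\supp(\sigma)|$. Permutations with disjoint supports are called disjoint. Let $n_\sigma$ be the number of non-trivial cycles of $\sigma$, and $n_i(\sigma)$ the number of those of length $i$. We call
\[
w(\sigma)=m_\sigma+n_\sigma
\]
the \emph{weight} of $\sigma$. The weight is additive on disjoint permutations, and $\sigma$ is even exactly when $w(\sigma)$ is even. From $m_\sigma\geq 2n_\sigma$ and $m_\sigma\geq 3n_\sigma-n_2(\sigma)$ we get
\begin{equation}\label{basic}
2w(\sigma)\leq 3m_\sigma \qquad\text{and}\qquad n_2(\sigma)\geq 3w(\sigma)-4m_\sigma .
\end{equation}
As in \cite{kkm2}, $\p(k,l;n)$ stands for the set of products of $k$ cycles of length $l$ in $S_n$.

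\section{Some generalities on products of cycles}\label{general}

In this section we compare the weight of a permutation with the number $k(l-1)+2$. This gives one sufficient and one necessary condition for membership in $\p(k,l;n)$.

We begin with an explicit identity, which is a form of Bertram's construction \cite{be} (see Section 3.1 of \cite{kk} for an account of that construction). The resulting statement is the easiest case of Theorem 7 of \cite{hkl}; see also \cite{bo}.

\begin{lemma}\label{identity}
Let $\sigma\neq 1$ and let $p$ be an integer with $n_\sigma\leq p\leq m_\sigma$. Then $\sigma=\alpha\beta$, where $\alpha$ and $\beta$ are cycles on symbols of $\supp(\sigma)$, of lengths $p$ and $w(\sigma)-p$ respectively.
\end{lemma}

\begin{proof}
Put $r=n_\sigma$. Since $0\leq p-r\leq m_\sigma-r$, we can write the disjoint cycle decomposition of $\sigma$ as $(U_1\,x_1\,V_1)\cdots(U_r\,x_r\,V_r)$, where the $x_i$ are symbols, the $U_i$ and $V_i$ are possibly empty strings, and the $U_i$ have total length $p-r$. The cycles
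\[
\alpha=(U_1\,x_1\;U_2\,x_2\;\cdots\;U_r\,x_r),\qquad
\beta=(x_r\,V_r\;\cdots\;x_2\,V_2\;x_1\,V_1)
\]
have the required lengths. A symbol of $U_i$ is fixed by $\beta$ and advanced one place by $\alpha$. A symbol of $x_iV_i$ other than the last is advanced one place by $\beta$, and its image is fixed by $\alpha$. The last symbol of $x_iV_i$ is sent by $\beta$ to $x_{i-1}$ (where $x_0=x_r$), which $\alpha$ sends to the first symbol of $U_ix_i$. Hence $\alpha\beta=\sigma$.
\end{proof}

The next proposition is the sufficient condition. Its case $k=2$, including the lengthening step in the proof, is due to Bertram \cite{be}. For larger $k$, the same bound on the weight is used for even permutations in \cite{kkm,kkm2}, following \cite{hgl}, where two long cycles are cut into $l$-cycles. Admitting odd permutations as well allows a direct induction.

\begin{proposition}\label{sufficient}
Let $k\geq 2$ and $2\leq l\leq n$. Suppose that $\sigma\in S_n$ satisfies
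\[
w(\sigma)\leq k(l-1)+2 \qquad\text{and}\qquad w(\sigma)\equiv k(l-1)\;(\Mod\;2).
\]
Then $\sigma\in\p(k,l;n)$.
\end{proposition}

\begin{proof}
We use induction on $k$. Let $k=2$. The identity is an $l$-cycle times its inverse, so assume $\sigma\neq 1$. By Lemma~\ref{identity}, $\sigma=\alpha\beta$ for two cycles of the same length $p=w(\sigma)/2$, and $2\leq p\leq l$. If $p<l$, there is a transposition $\tau$ with exactly one symbol in $\supp(\alpha)$ and exactly one in $\supp(\beta)$. Indeed, if the two supports coincide, take one symbol inside and one outside, which is possible as $p<n$. If they differ, take from each support a symbol not in the other. Then $\sigma=(\alpha\tau)(\tau\beta)$ is a product of two $(p+1)$-cycles. We repeat this until the common length is $l$.

Now let $k\geq 3$. It is enough to find an $l$-cycle $\gamma$ with
\[
w(\gamma^{-1}\sigma)\leq (k-1)(l-1)+2,
\]
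because $\gamma^{-1}\sigma$ automatically has the parity required for $k-1$.

If $m_\sigma\leq l$, take any $l$-cycle $\gamma$ whose support contains $\supp(\sigma)$. Then $\gamma^{-1}\sigma$ moves at most $l$ symbols, so its weight is at most $2l\leq (k-1)(l-1)+2$.

If $m_\sigma>l$, write $\sigma=\rho\rho'$, where $\rho$ consists of $\min\{n_\sigma,l\}$ of the non-trivial cycles of $\sigma$ and $\rho'$ consists of the others. Then $n_\rho\leq l\leq m_\rho$. By Lemma~\ref{identity}, $\rho=\gamma\beta$, where $\gamma$ is an $l$-cycle and $\beta$ is a cycle of length $w(\rho)-l$ disjoint from $\rho'$. Therefore
\[
w(\gamma^{-1}\sigma)=w(\beta)+w(\rho')\leq w(\rho)-l+1+w(\rho')=w(\sigma)-(l-1),
\]
which gives the required bound.
\end{proof}

The necessary condition is Ree's inequality \cite{re} (see also \cite{fls}), applied to one orbit at a time. We include the standard proof by counting joins and splits. Smolensky (Lemma 2, \cite{sm}) has recently used the same orbit-wise count, for permutations whose non-trivial cycles all have one length, in work on diameters of Cayley graphs.

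\begin{proposition}\label{necessary}
Let $\sigma\in\p(k,l;n)$. Then there are pairwise disjoint, possibly trivial, permutations $\sigma_1,\ldots,\sigma_s$ with product $\sigma$, and positive integers $k_1,\ldots,k_s$ with sum $k$, such that for every $i$,
\[
\sigma_i\in\p(k_i,l;n)\qquad\text{and}\qquad w(\sigma_i)\leq k_i(l-1)+2 .
\]
\end{proposition}

\begin{proof}
Fix a factorization of $\sigma$ into $k$ cycles of length $l$. Let $\Omega_1,\ldots,\Omega_s$ be the orbits of size greater than $1$ of the group generated by the factors. Each factor is supported in one orbit. Let $\sigma_i$ be the product, in the given order, of the $k_i$ factors supported in $\Omega_i$. Only the bound on $w(\sigma_i)$ needs proof.

Expand each of these factors as $(y_1\,y_2\,\cdots\,y_l)=(y_1\,y_2)(y_2\,y_3)\cdots(y_{l-1}\,y_l)$. This writes $\sigma_i$ as a product of $e=k_i(l-1)$ transpositions, which form the edges of a connected multigraph on the $v=|\Omega_i|$ symbols of $\Omega_i$. Start with the identity of $\Omega_i$, which has $v$ cycles when fixed points are counted, and multiply by the transpositions in order. Each step joins two cycles if its two symbols lie in different cycles, and otherwise splits one cycle in two. Exactly $v-1$ of the edges link two components of the graph formed by the earlier edges. These steps are joins, since each cycle of a partial product lies within a component. So $\sigma_i$ has at most
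\[
v-(v-1)+(e-v+1)=e-v+2
\]
cycles on $\Omega_i$. As it moves at most $v$ symbols, $w(\sigma_i)\leq e+2$.
\end{proof}

\subsection{The strategy}
For the lower bounds we apply Proposition~\ref{sufficient}. A permutation that is too heavy for it turns out to have many $2$-cycles, and we remove a block of them. For the upper bounds we apply Proposition~\ref{necessary} to a permutation with at most one cycle of length greater than $2$. From now on, $k\geq 2$, $l>3$, and $k(l-1)$ is even.

\section{The value of $n(k,l)$ when $l\equiv 1\;(\Mod\;3)$}\label{one}

In this section $l=3M+1$. Then $k(l-1)=3kM$, so $kM$ is even, and the value claimed in Theorem A is $2kM+2$.

\begin{proposition}\label{lower1}
If $l\leq n\leq 2kM+2$, then $\p(k,l;n)=A_n$.
\end{proposition}

\begin{proof}
Let $\sigma\in A_n$. By \eqref{basic}, $w(\sigma)\leq 3kM+3$. Since $w(\sigma)$ is even, it is at most $3kM+2$, and Proposition~\ref{sufficient} applies.
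\end{proof}

\begin{proposition}\label{upper1}
If $n>2kM+2$, then $\p(k,l;n)\neq A_n$.
\end{proposition}

\begin{proof}
Let $\sigma\in A_n$ be a disjoint product of $kM$ transpositions and a $3$-cycle. Suppose that $\sigma\in\p(k,l;n)$, and take $\sigma_i$ and $k_i$ from Proposition~\ref{necessary}. For each $i$ we have $3n_2(\sigma_i)\leq w(\sigma_i)\leq 3k_iM+2$, so $n_2(\sigma_i)\leq k_iM$. For the $\sigma_i$ containing the $3$-cycle we have $3n_2(\sigma_i)+4\leq 3k_iM+2$, so $n_2(\sigma_i)<k_iM$. Adding gives $n_2(\sigma)<kM$, a contradiction.
\end{proof}

\section{The value of $n(k,l)$ when $l\equiv 2\;(\Mod\;3)$}\label{two}

In this section $l\equiv 2\;(\Mod\;3)$ and $a=\frac{2l-1}{3}$, so that $a\geq 3$ and $2(l-1)=3a-1$. Put $\epsilon=0$ if $k\equiv 1\;(\Mod\;4)$, and $\epsilon=1$ otherwise. The value claimed in Theorem A is $ka+\epsilon$.

\begin{proposition}\label{lower2}
Let $n\geq l$ and $\sigma\in A_n$. If $m_\sigma\leq ka+\epsilon$, then $\sigma\in\p(k,l;n)$.
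\end{proposition}

\begin{proof}
We use induction on $k$. Both $w(\sigma)$ and $k(l-1)$ are even, so Proposition~\ref{sufficient} finishes the proof unless $w(\sigma)\geq k(l-1)+4$. Assume this, that is,
\[
2w(\sigma)\geq k(3a-1)+8 .
\]
By \eqref{basic}, $2w(\sigma)\leq 3ka+3\epsilon$, and hence $k\geq 8-3\epsilon$. Since $\epsilon=0$ for $k=5$, this forces $k\geq 6$. In particular, the cases $k\leq 5$ are already settled. The second inequality in \eqref{basic} gives
\[
n_2(\sigma)\geq \frac32\bigl(k(3a-1)+8\bigr)-4(ka+1)=\frac{k(a-3)}{2}+8\geq 2(a-3)+8>2a .
\]
Let $\rho$ be the product of $2a$ of the $2$-cycles of $\sigma$. Then $w(\rho)=6a=4(l-1)+2$, so $\rho\in\p(4,l;n)$ by Proposition~\ref{sufficient}. The permutation $\rho^{-1}\sigma$ is even and moves at most $(k-4)a+\epsilon$ symbols. Replacing $k$ by $k-4\geq 2$ changes neither $\epsilon$ nor the parity of $k(l-1)$. By induction $\rho^{-1}\sigma\in\p(k-4,l;n)$, and so $\sigma\in\p(k,l;n)$.
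\end{proof}

\begin{proposition}\label{upper2}
If $n>ka+\epsilon$, then $\p(k,l;n)\neq A_n$.
\end{proposition}

\begin{proof}
Put $m=ka+\epsilon+1$, and let $d$ be the remainder of $3m=2k(l-1)+k+3\epsilon+3$ on division by $4$. Thus $d=2,0,0,1$ for $k\equiv 0,1,2,3\;(\Mod\;4)$ respectively. Let $\sigma\in S_n$ be a disjoint product of one $(d+2)$-cycle and $(m-d-2)/2$ transpositions. Then $m_\sigma=m$, and $\sigma$ is even because $2w(\sigma)=3m-d$ is divisible by $4$.

Suppose that $\sigma\in\p(k,l;n)$, and take $\sigma_i$ and $k_i$ from Proposition~\ref{necessary}, numbered so that $\sigma_1$ contains the chosen $(d+2)$-cycle. Each $k_i$ is at least $2$, since $l\geq 5$ and so $\sigma$ has no cycle of length $l$. Write $m_i=m_{\sigma_i}$, and put $d_1=d$ and $d_i=0$ for $i>1$. Then
\begin{equation}\label{orbit}
3m_i-d_i=2w(\sigma_i)\leq 2k_i(l-1)+4 .
\end{equation}
As $2(l-1)=3a-1$, this gives
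\[
3(m_i-k_ia)\leq 4-k_i+d_i\leq 2+d_i .
\]
Hence $m_i\leq k_ia$ whenever $d_i=0$, and $m_1\leq k_1a+1$ in any case. Since $d=0$ when $\epsilon=0$, adding these inequalities gives $m\leq ka+\epsilon$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
The claimed value is always at least $\frac{4(l-1)}{3}\geq l$. By Propositions~\ref{lower1} and~\ref{lower2}, $\p(k,l;n)=A_n$ for every $n$ from $l$ up to that value. By Propositions~\ref{upper1} and~\ref{upper2}, equality fails for every larger $n$.
\end{proof}

\section{The value of $n(k,l)$ when $3\mid l$}\label{zero}

With small changes, Section~\ref{two} also proves the following known result.

\begin{theorem}[Theorem 3.4, \cite{hgl}; Theorem B, \cite{kkm}]
Let $k\geq 2$ and $l>3$, where $3\mid l$ and $k(l-1)$ is even. Then $n(k,l)=\frac{2kl}{3}+\epsilon$, where now $\epsilon=1$ for even $k$ and $\epsilon=0$ for odd $k$.
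\end{theorem}

\begin{proof}
Put $a=\frac{2l}{3}$, so that $2(l-1)=3a-2$. Let $n\geq l$ and let $\sigma\in A_n$ have $m_\sigma\leq ka+\epsilon$. We show that $\sigma\in\p(k,l;n)$ by induction on $k$. By Proposition~\ref{sufficient} we may assume $2w(\sigma)\geq k(3a-2)+8$. Then \eqref{basic} gives $2k\geq 8-3\epsilon$, so $k\geq 4$. It is therefore enough to find a product $\rho$ of some of the cycles of $\sigma$ with $w(\rho)=2l$ and $m_\rho\geq 2a$. Indeed, $\rho\in\p(2,l;n)$ by Proposition~\ref{sufficient}, and $\rho^{-1}\sigma\in\p(k-2,l;n)$ by induction.

If $l\geq 9$, then $a\geq 6$ and \eqref{basic} gives $n_2(\sigma)\geq \frac{k(a-6)}{2}+8>a$, so we let $\rho$ consist of $a$ transpositions. If $l=6$, then
\[
2n_2(\sigma)+n_3(\sigma)\geq 4n_\sigma-m_\sigma=4w(\sigma)-5m_\sigma\geq 4(5k+4)-5(4k+1)=11,
\]
so we can let $\rho$ consist of four transpositions or of three $3$-cycles.

For the upper bound, let $n\geq m=ka+\epsilon+1$. The remainder $d$ of $3m=2kl+3\epsilon+3$ on division by $4$ is $2$ for even $k$ and $1$ for odd $k$. Define $\sigma\in A_n$ from $m$ and $d$ as in the proof of Proposition~\ref{upper2}. If $\sigma\in\p(k,l;n)$, then again $k_i\geq 2$, and \eqref{orbit} gives $3(m_i-k_ia)\leq 4-2k_i+d_i\leq 2$ for every $i$. Hence $m\leq ka$, a contradiction.
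\end{proof}

\end{document}
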